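\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}

\title{\bf A pointwise proof of the HSI inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the HSI inequality of Ledoux, Nourdin and Peccati,
which bounds the entropy relative to the Gaussian measure by the Stein discrepancy and the
Fisher information. It is obtained by integrating a pointwise inequality for bounded test
functions, which plays for entropy the role of Stein's equation. The measure under study is
never transported along a semigroup, so that neither de Bruijn's formula, nor estimates on the
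Fisher information along a flow, nor a regularization of the density are needed. The same
computation gives the sharp form of the inequality.
\end{abstract}

\section{Introduction}

Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $d\nu = h\,d\gamma$ be a
centered probability measure with smooth density $h$. Gross's logarithmic Sobolev inequality
\cite{Gr} is the bound ${\rm H} \leq \frac12 \, {\rm I}$ between the relative entropy and the
Fisher information
$$
{\rm H} \, = \, {\rm H}(\nu\,|\,\gamma) \, = \, \int_{\R^d} h\log h \, d\gamma ,
\qquad
{\rm I} \, = \, {\rm I}(\nu\,|\,\gamma) \, = \, \int_{\{h>0\}} \frac{|\nabla h|^2}{h} \, d\gamma .
$$
Ledoux, Nourdin and Peccati \cite[Theorem~2.2]{L-N-P} discovered that it can be strengthened to
\begin{equation}\label{e:hsi}
{\rm H} \, \leq \, \frac12 \, {\rm S}^2 \log\Big(1+\frac{{\rm I}}{{\rm S}^2}\Big),
\end{equation}
where ${\rm S} = {\rm S}(\nu\,|\,\gamma)$ is the Stein discrepancy, that is, the
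${\rm L}^2(\nu)$ distance from a Stein kernel of $\nu$ to the identity matrix. Through this HSI
inequality, the estimates produced by Stein's method become rates of convergence in entropy.

The proof in \cite{L-N-P} runs $h$ along the Ornstein-Uhlenbeck semigroup ${(P_t)}_{t\geq0}$,
with generator ${\cal L} = \Delta - x\cdot\nabla$, and rests on three facts about the Fisher
information of $P_th$. Its time integral is ${\rm H}$ (de Bruijn's formula), it decays
exponentially, and it is controlled by ${\rm S}$ through a representation due to Nourdin,
Peccati and Swan \cite{N-P-S}. The time integral is then cut in two and the cutting point is
optimized. The Stein identity is applied there to $P_t \log P_t h$, and the passage from regular
to general $h$ is left to approximation arguments. The later proofs of HSI inequalities on
$\R^d$ or on manifolds that we know of follow the same plan, see e.g.~\cite{F,C-T-W}, and
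\cite[Lemma~3.3]{C-S} where the analytic details are written out for a second-order kernel.

Here we follow instead the usual practice of Stein's method, which is to work on a test function
and to bring in the measure only at the end. The test functions $g$ come from the variational
formula for entropy. In place of Stein's equation $g - \int g\,d\gamma = -{\cal L}\varphi$, we
show that, at every point of $\R^d$,
\begin{equation}\label{e:key}
g - \log \int_{\R^d} e^g d\gamma \, \leq \,
\int_0^1 \Big[ -{\cal L}\varphi_t - \frac12\,|\nabla\varphi_t|^2
   - \frac{1-t}{2t}\,{\|{\rm Hess}(\varphi_t)\|}_{\rm HS}^2 \Big] dt
\end{equation}
for some explicit functions $\varphi_t$. This takes one differentiation and Bessel's inequality.
After integration against $\nu$, the gradient term pairs with ${\rm I}$, the Hessian term pairs
with ${\rm S}$, and \eqref{e:hsi} follows by completing a square. None of the three facts above
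is used, nor is the logarithmic Sobolev inequality, and the time integral is not cut. Since
$\varphi_t$ has bounded derivatives and does not depend on $\nu$, the density $h$ never has to be
approximated.

The ingredients of \eqref{e:key} have their own history. The logarithm of the heat extension of
$e^g$ is the function on which Borell \cite{Bo} and Lehec \cite{Le} base their proofs of Gaussian
inequalities. The identity \eqref{e:derivative} below is, in other variables, the pointwise
likelihood formula for diffusion models, see \cite{S-D-M-E,K-B-V} and \cite[Lemma~1]{C-K-M-M}.
The instance of Bessel's inequality that we use is the classical Gaussian lower bound on the
variance \cite{Ca}. Its two terms are dual to the two Fisher information estimates of
\cite{L-N-P}, and the second one comes from the same Gaussian integration by parts as in
\cite{N-P-S,L-N-P}. What we have not found in the literature is the inequality \eqref{e:key} and
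the resulting proof of \eqref{e:hsi}.

Section~\ref{S2.1} recalls the definitions and Section~\ref{S2.2} states the theorem.
Section~\ref{S2.3} contains the proof, followed by remarks on sharpness and on higher-order
kernels. The transport inequalities and the non-Gaussian reference measures also studied in
\cite{L-N-P} are not discussed.

\section{Entropy and Stein discrepancy via test functions}\label{S2}

In this section, $d\geq1$ is arbitrary, and $C_b^\infty$ is the class of smooth functions on
$\R^d$ which are bounded together with each of their derivatives. The subscript ${\rm HS}$ refers
to the Hilbert-Schmidt scalar product and norm.

\subsection{Stein kernel, Fisher information and entropy}\label{S2.1}

Let $d\nu = h\,d\gamma$ be as in the introduction. As in \cite{L-N-P}, a {\it Stein kernel} of
$\nu$ is a matrix-valued map $\tau_\nu$, with entries in ${\rm L}^1(\nu)$, such that
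\begin{equation}\label{e:kernel}
\int_{\R^d} x\cdot\nabla\varphi \, d\nu
 \, = \, \int_{\R^d} {\big\langle \tau_\nu , {\rm Hess}(\varphi)\big\rangle}_{\rm HS}\, d\nu
\end{equation}
for smooth test functions $\varphi:\R^d\to\R$. We only require \eqref{e:kernel} for compactly
supported $\varphi$, and $\tau_\nu$ need not be positive. The {\it Stein discrepancy} is given by
$$
{\rm S}^2 \, = \, {\rm S}^2(\nu\,|\,\gamma)
 \, = \, \int_{\R^d} {\|\tau_\nu - {\rm Id}\|}_{\rm HS}^2 \, d\nu ,
$$
with ${\rm S}=\infty$ if there is no Stein kernel.

The quantities ${\rm I}$ and ${\rm S}$ control the same linear form. Indeed, for smooth compactly
supported $\varphi$, integration by parts and \eqref{e:kernel} give
$$
a(\varphi) \, := \, -\int_{\R^d} {\cal L}\varphi \, d\nu
 \, = \, \int_{\R^d} \nabla h\cdot\nabla\varphi \, d\gamma
 \, = \, \int_{\R^d} {\big\langle \tau_\nu - {\rm Id}, {\rm Hess}(\varphi)\big\rangle}_{\rm HS}\, d\nu .
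$$
As $\nabla h = 0$ on $\{h=0\}$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{e:cs}
a(\varphi)^2 \, \leq \, {\rm I} \int_{\R^d} |\nabla\varphi|^2 d\nu ,
\qquad
a(\varphi)^2 \, \leq \, {\rm S}^2 \int_{\R^d} {\|{\rm Hess}(\varphi)\|}_{\rm HS}^2 \, d\nu ,
\end{equation}
whenever ${\rm I}$, respectively ${\rm S}$, is finite. Both bounds extend to
$\varphi\in C_b^\infty$: apply them to $\chi(x/R)\varphi(x)$, where $\chi$ is a smooth cut-off
equal to $1$ near the origin, and let $R\to\infty$. Dominated convergence applies because $\nu$,
being centered, has a finite first moment.

The entropy enters only through one half of the Donsker-Varadhan formula \cite{D-V},
\begin{equation}\label{e:dv}
{\rm H} \, \leq \, \sup_{g\in C_b^\infty}
   \bigg( \int_{\R^d} g\,d\nu - \log\int_{\R^d} e^g d\gamma \bigg).
\end{equation}
For completeness, here is the reason. The supremum is unchanged if all bounded Borel functions
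are allowed, since such a function is the bounded almost everywhere limit of its mollifications.
Take then for $g$ the function $\log h$ truncated at the levels $\pm n$. We have
$\int e^g d\gamma \leq 1+e^{-n}$, and $\int g\,d\nu \to {\rm H}$ as $n\to\infty$ by monotone
convergence on $\{h\geq1\}$ and on $\{h<1\}$, the latter set giving a finite contribution.

\subsection{The HSI inequality and its sharp form}\label{S2.2}

We keep the conventions of \cite{L-N-P}: the expression $r\log(1+\frac sr)$ stands for $0$ if
$r=0$, for $s$ if $r=\infty$, and for $\infty$ if $r>0$ and $s=\infty$.

\begin{theorem}[Gaussian HSI inequality, \cite{L-N-P}]\label{t:hsi}
Every centered probability measure $d\nu = h\,d\gamma$ on $\R^d$ with $h$ smooth satisfies
$$
{\rm H}\big(\nu\,|\,\gamma\big) \, \leq \, \frac12\,{\rm S}^2\big(\nu\,|\,\gamma\big)
   \log\bigg(1+\frac{{\rm I}(\nu\,|\,\gamma)}{{\rm S}^2(\nu\,|\,\gamma)}\bigg).
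$$
More precisely, when ${\rm I}$ and ${\rm S}$ are positive and finite,
\begin{equation}\label{e:sharp}
{\rm H} \, \leq \, \frac12\int_0^1 \Big(\frac1{\rm I}+\frac{1-t}{t\,{\rm S}^2}\Big)^{-1} dt .
\end{equation}
\end{theorem}

Once the integral is evaluated, \eqref{e:sharp} is the refinement stated in
\cite[Remark~2.6]{L-N-P}.

\subsection{Proof of the HSI inequality}\label{S2.3}

The proof rests on the following proposition, in which $\nu$ does not appear.

\begin{proposition}[Pointwise inequality]\label{p:key}
For every $g\in C_b^\infty$, there are functions $\varphi_t\in C_b^\infty$, $0<t<1$, such that
\eqref{e:key} holds at every $x\in\R^d$. The integrand in \eqref{e:key} is continuous in $(t,x)$
and is $O(1+|x|)$ uniformly in $t$.
\end{proposition}

\begin{proof}
Let $Z$ have law $\gamma$, and set
$$
u_t(y) \, = \, \log \E\big[e^{g(y+\sqrt{1-t}\,Z)}\big], \qquad 0\leq t\leq1, \ y\in\R^d .
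$$
The function $e^{u_t}$ solves the backward heat equation and is at least $e^{\inf g}$. Hence $u_t$
and its space derivatives of each order are bounded and continuous on $[0,1]\times\R^d$, and
$$
\partial_t u_t \, = \, -\frac12\,\Delta u_t - \frac12\,|\nabla u_t|^2 .
$$
Put $\sigma_t = \sqrt{t(1-t)}$ and $Y_t = tx+\sigma_t Z$, so that $Y_0=0$ and $Y_1=x$. Define
$\varphi_t(x) = \frac1t\,\E[u_t(Y_t)]$. Then
\begin{equation}\label{e:phi}
\nabla\varphi_t(x) \, = \, \E\big[\nabla u_t(Y_t)\big], \qquad
\partial_i\nabla\varphi_t(x) \, = \, t\,\E\big[\partial_i\nabla u_t(Y_t)\big]
   \, = \, \frac{t}{\sigma_t}\,\E\big[Z_i\nabla u_t(Y_t)\big],
\end{equation}
the last step being Gaussian integration by parts. In particular $\nabla\varphi_t = O(1)$ and
${\rm Hess}(\varphi_t)=O(t)$, which gives the assertion on the integrand. By the same
integration by parts, and since $\sigma_t\sigma_t' = \frac12-t$, we have for $0<t<1$
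\begin{equation}\label{e:derivative}
\begin{split}
\frac{d}{dt}\,\E\big[u_t(Y_t)\big]
 & \, = \, \E\Big[\Big(\partial_tu_t + x\cdot\nabla u_t
        + \big(\tfrac12-t\big)\Delta u_t\Big)(Y_t)\Big] \\
 & \, = \, -{\cal L}\varphi_t(x) - \frac12\,\E\big[|\nabla u_t(Y_t)|^2\big].
\end{split}
\end{equation}
Now \eqref{e:phi} lists the coefficients of $\nabla u_t(Y_t)$ on the orthonormal family
$1,Z_1,\ldots,Z_d$. By Bessel's inequality,
\begin{equation}\label{e:bessel}
\E\big[|\nabla u_t(Y_t)|^2\big] \, \geq \,
   |\nabla\varphi_t(x)|^2 + \frac{1-t}{t}\,{\|{\rm Hess}(\varphi_t)(x)\|}_{\rm HS}^2 .
\end{equation}
Insert this in \eqref{e:derivative} and integrate over $(0,1)$. As $u_1(Y_1) = g(x)$ and
$u_0(Y_0) = \log\int e^g d\gamma$, the result is \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hsi}]
Suppose first that ${\rm I}$ and ${\rm S}$ are positive and finite, and set
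$c_t = \frac1{\rm I}+\frac{1-t}{t\,{\rm S}^2}$. For $g\in C_b^\infty$, integrate \eqref{e:key}
against $\nu$. By Fubini's theorem and \eqref{e:cs},
$$
\int_{\R^d} g\,d\nu - \log\int_{\R^d} e^g d\gamma
 \, \leq \, \int_0^1 \Big[a(\varphi_t) - \frac{c_t}{2}\,a(\varphi_t)^2\Big]dt
 \, \leq \, \int_0^1 \frac{dt}{2c_t}\, .
$$
In view of \eqref{e:dv}, this is \eqref{e:sharp}. Since $\frac{1-t}{t}\geq 1-t$, it follows that
$$
{\rm H} \, \leq \, \frac12\int_0^1 \Big(\frac1{\rm I}+\frac{1-t}{{\rm S}^2}\Big)^{-1}dt
 \, = \, \frac12\,{\rm S}^2\log\Big(1+\frac{\rm I}{{\rm S}^2}\Big).
$$

It remains to check the limiting cases. If ${\rm I}=0$ or ${\rm S}=0$, then $a(\varphi_t)=0$ by
\eqref{e:cs}, so that \eqref{e:key} and \eqref{e:dv} give ${\rm H}\leq0$. If ${\rm S}=\infty$ and
$0<{\rm I}<\infty$, drop the Hessian term from \eqref{e:key}. The argument above, with
$c_t = 1/{\rm I}$, then gives ${\rm H}\leq\frac12\,{\rm I}$. If ${\rm I}=\infty$ and ${\rm S}>0$,
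there is nothing to prove.
\end{proof}

\begin{remark}\label{r:sharp}
The bound \eqref{e:sharp} cannot be improved for any value of the ratio ${\rm S}^2/{\rm I}$. Let
$\nu$ be the centered Gaussian measure with covariance $(1+b)\,{\rm Id}$, where $b>-1$ and
$b\neq0$. Then $\tau_\nu = (1+b)\,{\rm Id}$, ${\rm S}^2 = b^2d$ and ${\rm I} = b^2d/(1+b)$, and
the right-hand side of \eqref{e:sharp} equals
$$
\frac d2\int_0^1\frac{b^2\,t}{1+bt}\,dt \, = \, \frac d2\,\big(b-\log(1+b)\big) \, = \, {\rm H}.
$$
\end{remark}

\begin{remark}\label{r:higher}
The higher-order Stein kernels of Fathi \cite{F} are handled by changing the orthonormal family.
Let $k\geq2$, and assume that $a(\varphi) = \int\langle T,\nabla^{k+1}\varphi\rangle_{\rm HS}\,d\nu$
for smooth compactly supported $\varphi$, where $T$ is a tensor field with ${\rm L}^2(\nu)$ norm
$\bar{\rm S}_k$, and $0<{\rm I},\bar{\rm S}_k<\infty$. Replace $Z_1,\ldots,Z_d$ by the normalized
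Hermite polynomials of degree $k$ in $Z$. After $k$ integrations by parts, the last term of
\eqref{e:bessel} becomes
$\frac1{k!}\big(\frac{1-t}{t}\big)^k{\|\nabla^{k+1}\varphi_t(x)\|}_{\rm HS}^2$. The proof of
Theorem~\ref{t:hsi} then gives, with $s=1-t$,
$$
{\rm H} \, \leq \, \frac12\int_0^\infty\Big(\frac1{\rm I}+\frac{s^k}{k!\,\bar{\rm S}_k^2}\Big)^{-1}ds
 \, = \, \frac{\pi}{2k\sin(\pi/k)}\,\big(k!\,\bar{\rm S}_k^2\big)^{1/k}\,{\rm I}^{1-1/k}.
$$
Up to the value of the constant, this is the bound of \cite[Theorem~3.1]{F} and, for $k=2$, of
\cite[Lemma~3.3]{C-S}.
\end{remark}

\begin{thebibliography}{C-K-M-M}

\bibitem[Bo]{Bo} C. Borell. Diffusion equations and geometric inequalities.
{\it Potential Anal.} 12, 49--71 (2000).

\bibitem[Ca]{Ca} T. Cacoullos. On upper and lower bounds for the variance of a function of a
random variable. {\it Ann. Probab.} 10, 799--809 (1982).

\bibitem[C-T-W]{C-T-W} L.-J. Cheng, A. Thalmaier, F.-Y. Wang. Some inequalities on Riemannian
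manifolds linking entropy, Fisher information, Stein discrepancy and Wasserstein distance.
arXiv:2108.12755 (2021).

\bibitem[C-K-M-M]{C-K-M-M} S. Chewi, A. Kalavasis, A. Mehrotra, O. Montasser. DDPM score matching
and distribution learning. arXiv:2504.05161 (2025).

\bibitem[C-S]{C-S} M. J. Colbrook, G. Stepaniants. An affine reverse Faber-Krahn inequality via
information decay. arXiv:2611.02279 (2026).

\bibitem[D-V]{D-V} M. D. Donsker, S. R. S. Varadhan. Asymptotic evaluation of certain Markov
process expectations for large time, I. {\it Comm. Pure Appl. Math.} 28, 1--47 (1975).

\bibitem[F]{F} M. Fathi. Higher-order Stein kernels for Gaussian approximation.
arXiv:1812.02703 (2018).

\bibitem[Gr]{Gr} L. Gross. Logarithmic Sobolev inequalities. {\it Amer. J. Math.} 97,
1061--1083 (1975).

\bibitem[K-B-V]{K-B-V} X. Kong, R. Brekelmans, G. Ver Steeg. Information-theoretic diffusion.
ICLR 2023, arXiv:2302.03792.

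\bibitem[L-N-P]{L-N-P} M. Ledoux, I. Nourdin, G. Peccati. Stein's method, logarithmic Sobolev and
transport inequalities. {\it Geom. Funct. Anal.} 25, 256--306 (2015), arXiv:1403.5855.

\bibitem[Le]{Le} J. Lehec. Representation formula for the entropy and functional inequalities.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 885--899 (2013).

\bibitem[N-P-S]{N-P-S} I. Nourdin, G. Peccati, Y. Swan. Entropy and the fourth moment phenomenon.
{\it J. Funct. Anal.} 266, 3170--3207 (2014).

\bibitem[S-D-M-E]{S-D-M-E} Y. Song, C. Durkan, I. Murray, S. Ermon. Maximum likelihood training of
score-based diffusion models. arXiv:2101.09258 (2021).

\end{thebibliography}

\end{document}
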